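\documentclass[12pt,a4paper]{article}
\usepackage{a4,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{defini}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\vp}{\varphi}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\mx}{\mathfrak{M}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\title{\sc Necessary and Sufficient Conditions for Regularity in
Generalized Electro-Magnetic Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the boundaries and media for which solutions of the static
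generalized Maxwell system gain one derivative in $W^{m,p}$. If the normal and
the medium are Dini continuous, then field and flux gain this derivative if and
only if the normal and the medium are multipliers of $W^{m+1,p}$. The multiplier
norms need not be small. Counterexamples show that Dini's condition cannot be
replaced by any weaker modulus of continuity. In exterior domains we obtain
weighted regularity for media which have no limit at infinity.\\[1ex]
{\bf AMS MSC-Classifications} 35Q61, 35B65, 46E35, 58A14
\end{abstract}

\tableofcontents

\section{Introduction}

A regularity theorem for an elliptic system trades smoothness of the domain and
of the coefficients for smoothness of the solutions, and one would like to know
the exact price. We study this question for the static Maxwell system in its
generalized form: a differential form $E$ on a domain $\om$ in a Riemannian
manifold is to be controlled by
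$$dE\quad,\qquad\delta\eps E\quad,\qquad\gamma_tE\quad,$$
where $\eps$ describes the medium and $\gamma_t$ is the tangential trace. Kuhn
and Pauly \cite[Theorem 3.1]{KP} showed that $dE,\delta\eps E\in H^m$ and
$\gamma_tE\in H^{m+1/2}$ imply $E\in H^{m+1}$, provided that
$\p\om\in C^{m+2}$ and $\eps\in C^{m+1}$. Our main result reads as follows.

\medskip
{\sf Let $1<p<\infty$, and let $\eps$ and the unit normal $\nu$ be Dini
continuous. The field $E$ and the flux $\eps E$ belong to $W^{m+1,p}(\om)$ for all
data of order $m$ if and only if $\eps$ is a pointwise multiplier of
$W^{m+1,p}(\om)$ and $\nu$ is the trace of such a multiplier.}
\medskip

Precise statements are given in Section \ref{results}. There we also
characterize the regularity of $E$ alone, for which $\eps$ may have one
derivative less, apart from its divergence. That second characterization is
complete for $m=0$ and for $mp>N=\dim\om$. For $0<mp\le N$ we prove it only for
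media which multiply $W^{m,p}$, and we do not know whether this proviso can be
dropped. It is natural to hope that mere continuity could take the place of
Dini's condition. We disprove this for every non-Dini modulus, and for both
implications. Finally we remove the decay hypothesis from the weighted theorem
\cite[Theorem 3.2 (ii)]{KP}.

For smooth bounded domains in $\R^3$ the regularity theorem is due to Weber
\cite{We}; for an $L^p$-theory of forms with smooth data see Sil \cite{Si}. In
$\R^3$, Alberti and Capdeboscq \cite{AC} admit $\eps\in W^{1,3+\eta}$, Filonov
\cite{Fi} identified $C^{3/2}$ as the borderline for the boundary when $m=0$,
$p=2$, and Cheng and Shkoller \cite{CS} treat Sobolev-class domains for $\eps=1$.
Filonov and Prokhorov \cite{FP} prove $H^1$-regularity when $\eps\in W^{1,3}$, or
more generally when $|\nabla\eps|^2$ is form bounded with arbitrarily small bound,
in images of convex domains under maps of a corresponding class. Their result
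allows corners and discontinuous media and is not contained in ours.

Closest to the present paper is the theory of Maz'ya and Shaposhnikova
\cite[Chapter 14]{MS} for scalar problems, recently extended to the Stokes system
by Breit and Gaudin \cite{BG}. It gives regularity when the boundary belongs to a
multiplier class \emph{with small norm}. In \cite[Section 14.6]{MS} smallness is
shown to be indispensable for $C^1$-domains, and Sobolev regularity of the
boundary is shown to be necessary in certain cases, for second order equations
under a Dini condition. We show that under Dini's condition smallness is
superfluous and the multiplier property itself is necessary. To our knowledge the
removal of smallness is new even for the Dirichlet Laplacian.

The reason is the following. Freezing the coefficients leads to an equation
$E=E^0+KE$, where the norm of $K$ in $W^{m+1,p}$ may be large. But $K$ is small in
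a pointwise sense, and this forces the norm of $K^3$ to be small. For the converse
we construct a local frame of solutions and test the regularity estimate on its
multiples.

\section{Preliminaries and definitions}

Let $M$ be a smooth Riemannian manifold of dimension $N\ge2$, and let
$\om\subset M$ be open and connected. Except in Theorem \ref{ext} its closure is
compact. We fix
$$1<p<\infty\quad,\qquad m\in\mathbb{N}_0\quad,\qquad k:=m+1\quad,\qquad
1\le q\le N-1$$
and consider complex $q$-forms. (For $q=0$ and $q=N$ one of the two equations
prescribes a full gradient.) We write $W^n:=W^{n,p}$, with norm $\|\cdot\|_n$, for
functions, forms and matrices alike. Euclidean balls are denoted by $B(x,r)$ and
$B_r:=B(0,r)$. As in \cite{KP}, $\delta$ is minus the formal adjoint of $d$. In
$\R^N$, with $e_j:=dx^j\wedge$ and $\iota_j:=e_j^*$,
$$d=\sum_je_j\p_j\quad,\quad\delta=\sum_j\iota_j\p_j\quad,\quad
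e_i\iota_j+\iota_je_i=\delta_{ij}\quad,\quad\sum_je_j\iota_j=q
\text{ on $q$-forms}\quad.$$

\begin{defini}
A {\sf modulus} is a continuous, increasing, concave function $\omega\not\equiv0$
on $[0,\infty)$ with $\omega(0)=0$. It is a {\sf Dini} modulus if
$\int_0^1\omega(t)\,dt/t<\infty$. We call $\p\om$ a {\sf Dini boundary} if near each
of its points $\om=\{x_N>\vp(x')\}$ in a smooth chart, where $\nabla\vp$ has a Dini
modulus of continuity. A field $\eps$ of linear maps on $q$-forms is
{\sf admissible} if it is bounded and measurable and
$\operatorname{Re}\langle\eps\xi,\xi\rangle\ge c|\xi|^2$ with some $c>0$. It is
{\sf Dini-admissible} if in addition it has a Dini modulus of continuity.
\end{defini}

The medium need not be real or symmetric. We write $\gamma_tE=0$ if the exterior
derivative of the extension of $E$ by zero is the extension of $dE$ by zero, and
$\gamma_tE=\gamma_t\Lambda$ if $\gamma_t(E-\Lambda)=0$.

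\begin{defini}
$X^m$ is the Banach space of all $E\in L^p(\om)$ with $dE,\delta\eps E\in W^m$ and
$\gamma_tE=\gamma_t\Lambda$ for some $\Lambda\in W^k$. Its norm is
$$\|E\|_{X^m}:=\|E\|_0+\|dE\|_m+\|\delta\eps E\|_m+\inf_\Lambda\|\Lambda\|_k\quad.$$
\end{defini}

For $p=2$ and a $C^{m+2}$-boundary the condition on the trace means
$\gamma_tE\in H^{m+1/2}(\p\om)$, see \cite[Lemma 2.2]{KP}.

\begin{defini}
$\M^n$ is the algebra of bounded functions which act boundedly on $W^n$ by
multiplication, normed by the sum of the supremum norm and the operator norm. We
call $\p\om$ an {\sf $\M^k$-boundary} if the unit normal $\nu$ is the trace of a
$1$-form with components in $\M^k(\om)$.
\end{defini}

Thus $\M^0=L^\infty$, and on bounded domains $\M^n=W^n$ for $np>N$. In general a
bounded $\gamma$ lies in $\M^n$ if and only if $\|u\nabla^n\gamma\|_0\le c\|u\|_n$
for all $u$; see \cite{MS} or Lemma \ref{key}. We need three more facts.
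\begin{itemize}
\item[(M1)] $\M^n\subset\M^{n-1}$, by interpolation between $L^p$ and $W^n$.
\item[(M2)] If $f$ is smooth and $\gamma\in\M^n$, then $f(\gamma)\in\M^n$. This
follows by induction from
$\nabla(f(\gamma)u)=f'(\gamma)\big(\nabla(\gamma u)-\gamma\nabla u\big)
+f(\gamma)\nabla u$.
\item[(M3)] If $\Phi$ is a bi-Lipschitz $C^1$-diffeomorphism and
$\nabla\Phi\in\M^n$, then composition with $\Phi$ is an isomorphism for $W^j$ and for
$\M^j$, $j\le n+1$. This follows by induction from the chain rule, (M1) and (M2).
\end{itemize}
Since $\nu$ and $\nabla\vp$ are smooth functions of each other and of the point,
$\p\om$ is an $\M^k$-boundary if and only if $\nabla\vp$ is locally the trace of a
function in $\M^k$.

Under an orientation preserving $C^1$-diffeomorphism $\Phi$ we transform fields by
$\Phi^*$, fluxes by $\Phi^\sharp:=*^{-1}\Phi^**$ and the medium into
$\tilde\eps:=\Phi^\sharp\eps(\Phi^*)^{-1}$. Then $\tilde\eps$ is admissible, the
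condition $\gamma_tE=0$ is preserved, and
\begin{equation}\label{trafo}
d\Phi^*E=\Phi^*dE\quad,\qquad\delta\tilde\eps\Phi^*E=\Phi^\sharp\delta\eps E\quad.
\end{equation}
If $\nabla\Phi\in\M^k$, then $\Phi^*$ and $\Phi^\sharp$ are isomorphisms for $W^j$,
$j\le k$.

For exterior domains of $\R^N$ let $\rho:=(1+|x|^2)^{1/2}$. For $s\in\R$ and
$\vartheta\in[0,1]$ the space $W^n_{s,\vartheta}$ is defined by the norm
$\sum_{j\le n}\|\rho^{s+\vartheta j}\nabla^ju\|_0$. The two scales of \cite{KP} are
$\vartheta=0$ and $\vartheta=1$ with $p=2$.

\section{Regularity theorems}\label{results}

\begin{theo}\label{main}
Let $\om$ have compact closure and a Dini boundary, and let $\eps$ be
Dini-admissible. The following are equivalent:
\begin{itemize}
\item[\bf(i)] $E\in W^{m+1}$ and $\eps E\in W^{m+1}$ for all $E\in X^m$.
\item[\bf(ii)] $\eps\in\M^{m+1}$, and $\p\om$ is an $\M^{m+1}$-boundary.
\end{itemize}
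In this case $\|E\|_{m+1}+\|\eps E\|_{m+1}\le c\|E\|_{X^m}$.
\end{theo}

\begin{theo}\label{field}
Let $\om$ and $\eps$ be as in Theorem \ref{main}. Assume that $m=0$, or $mp>N$, or
$\eps\in\M^m$. The following are equivalent:
\begin{itemize}
\item[\bf(i)] $E\in W^{m+1}$ for all $E\in X^m$.
\item[\bf(ii)] $\delta\eps:W^{m+1}\to W^m$ is bounded, and $\p\om$ is an
$\M^{m+1}$-boundary.
\end{itemize}
In this case $X^m=W^{m+1}$ with equivalent norms.
\end{theo}

\begin{theo}\label{ext}
Let $\om\subset\R^N$ be an exterior domain with a Dini $\M^{m+1}$-boundary,
$s\in\R$, $\vartheta\in[0,1]$, and let $\eps$ be admissible. Assume that on
$\om\cap B_R$, for all large $R$, the medium is Dini-admissible and
\begin{equation}\label{bound}
\|\eps\|_{\M^m}+\|\delta\eps\|_{W^{m+1}\to W^m}
\end{equation}
is finite. Assume further that for large $|y|$ the media
$x\mapsto\eps(y+\rho(y)^\vartheta x/2)$ on $B_1$ have a common Dini modulus and a
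common bound for \eqref{bound}. If $\rho^sE\in L^p$,
$dE,\delta\eps E\in W^m_{s+\vartheta,\vartheta}$ and $\gamma_tE=\gamma_t\Lambda$ with
$\Lambda\in W^{m+1}$, then $E\in W^{m+1}_{s,\vartheta}$ and
$$\|E\|_{W^{m+1}_{s,\vartheta}}\le c\big(\|\rho^sE\|_0
+\|(dE,\delta\eps E)\|_{W^m_{s+\vartheta,\vartheta}}+\|\Lambda\|_{m+1}\big)\quad.$$
\end{theo}

The hypotheses on $\eps$ hold if $|\nabla^j\eps|\le c\rho^{-\vartheta j}$ for
$j\le m+1$. In particular the order of decay $\tau>0$ in
\cite[Theorem 3.2 (ii)]{KP} is not needed.

\begin{theo}\label{sharp}
Let $\omega$ be any modulus which is not a Dini modulus.
\begin{itemize}
\item[\bf(a)] Let $(m+1)p\le N$. On a Euclidean ball there is a real symmetric
admissible $\eps\in\M^{m+1}$ with modulus of continuity $c\,\omega$ such that
$X^m\not\subset W^{m+1}$.
\item[\bf(b)] Let $N=p=2$, $q=1$, $m=0$ and $\eps=1$. There is a bounded domain whose
normal has modulus of continuity $c\,\omega$, such that $X^0\subset W^1$ although
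$\p\om$ is not an $\M^1$-boundary.
\end{itemize}
\end{theo}

The restriction in (a) is necessary, since for $(m+1)p>N$ multipliers of $W^{m+1}$
are H\"older continuous. The multiplier conditions can be made explicit:

\begin{cor}\label{explicit}
Let $\p\om$ be a Dini boundary, given by functions $\vp$.
\begin{itemize}
\item[\bf(i)] For an $\M^{m+1}$-boundary it is necessary that
$\vp\in W^{m+2-1/p,p}$ locally. If $(m+1)p>N$, this is also sufficient.
\item[\bf(ii)] $\vp\in C^{m+1,\alpha}$ is sufficient for $\alpha>1-1/p$, but not for
$\alpha=1-1/p$.
\item[\bf(iii)] If $kp<N$, $\eps$ is bounded and
$\nabla^k\eps\in L^{N/k,\infty}$, then $\eps\in\M^k$.
\end{itemize}
\end{cor}

\begin{rem}
Passing to the form $*\eps E$ and the medium $*\eps^{-1}*^{-1}$ gives Theorem
\ref{main} with the normal trace of $\eps E$ prescribed. Taking $E=du$ shows that,
under the conditions of Theorem \ref{main} (ii), $u\in W^{1,p}_0$ and
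$\dv\eps\nabla u\in W^{m,p}$ imply $u\in W^{m+2,p}$.
\end{rem}

\section{Proofs}

\subsection{Riemannian manifolds with compact closure}\label{compact}

Fix $x_0\in\overline\om$. By \eqref{trafo}, applied to a smooth chart, we may assume
that $x_0=0$ and that the metric is Euclidean near $0$. If $x_0\in\p\om$, then after a
shear and a cut-off $\om$ agrees near $0$ with $G=\{x_N>\vp(x')\}$, where
$\vp(0)=0$, $\nabla\vp(0)=0$, and $\vp$ has compact support and a small Lipschitz
constant. In this case let $\HH:=\{x_N>0\}$, and let $\Phi:\HH\to G$ be the map
\eqref{Phi}. It satisfies $\Phi(0)=0$ and $\nabla\Phi(0)=1$. If $x_0\in\om$, let
$G=\HH=\R^N$ and $\Phi=\mathrm{id}$.

Put $\eps_0:=\eps(0)$. We use the operators $T$ and $S$ which Lemma \ref{const}
attaches to $\eps_0$, the oscillation functional $\N$ of Lemma \ref{osc}, and the
potentials $P_l$ and seminorms $[\,\cdot\,]_l$ of Appendix \ref{appmult}. By
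\emph{model coordinates} we mean that we transform by $\Phi$ and then compose all
components with $x\mapsto rx$, where $r>0$ is small. In model coordinates the medium
on $B_1\cap\HH$ is $\eps_0-a$, where
$$a(x):=\chi(x)\big(\eps_0-\tilde\eps(rx)\big)\quad,\qquad
\chi\in C_c^\infty(B_2)\quad,\quad\chi=1\text{ on }B_1\quad.$$
The symbol $o(1)$ refers to $r\to0$. If $\omega$ is a Dini modulus of $\tilde\eps$,
then
$$|a|_D:=\sup|a|+\sup\N a\le c\int_0^r\omega(t)\,dt/t=o(1)\quad.$$
Define $KU:=T(aU)$. By Lemmas \ref{const} and \ref{osc}, for each fixed
$t\in(1,\infty)$ and pointwise on $\HH$, respectively,
\begin{equation}\label{small}
\|KU\|_{L^t}\le o(1)\|U\|_{L^t}\quad,\qquad\N(KU)\le o(1)\,\N U\quad.
\end{equation}
With $b:=\sum_j\iota_j\p_ja$ we also have
\begin{equation}\label{gradK}
\delta(aU)=bU+\sum_j\iota_ja\,\p_jU\quad,\qquad\nabla KU=S\big(0,\delta(aU)\big)
\end{equation}
whenever $a$ is regular enough for $\delta(aU)$ to lie in a Lebesgue space $L^t$.

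\begin{proof}[\bf Proof of (ii)$\Rightarrow$(i) in Theorems \ref{main} and \ref{field}]
In all cases \eqref{bound} is finite. Indeed, if $mp>N$ and
$\delta\eps:W^k\to W^m$ is bounded, then for constant $\xi$ we get locally
$\iota_j\eps\xi=\delta(\eps x_j\xi)-x_j\delta(\eps\xi)\in W^m$, whence
$\eps\in W^m=\M^m$. It suffices to show $\|E\|_k\le c\|E\|_{X^m}$.

Subtracting $\Lambda$ we may assume $\gamma_tE=0$. We use induction on $m$. By (M1) the
hypotheses for $m$ imply those for $m-1$, so we may assume $E,\eps E\in W^m$ with the
corresponding estimate. Hence we may multiply $E$ by a partition of unity. By Lemma
\ref{flat} we have $\nabla\Phi\in\M^k$, so the hypotheses carry over to $\tilde\eps$.
Moreover,
\begin{equation}\label{L}
\|a\|_{\M^m}+\|\delta a\|_{W^k\to W^m}\le L
\end{equation}
with $L$ independent of $r$. To see this, note that for forms supported in
$B_{2r}$ Friedrichs' inequality turns the bound \eqref{bound} into the inequalities
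$\|\nabla^m(\tilde\eps v)\|_0\le c\|\nabla^mv\|_0$ and
$\|\nabla^m\delta\tilde\eps v\|_0\le c\|\nabla^kv\|_0$, which are invariant under
dilation.

So let $E$, in model coordinates, be supported in $B_1$, and put $E^0:=E-KE$. Then
$\gamma_tE^0=0$, $dE^0=dE$ and $\delta\eps_0E^0=\delta(\eps_0-a)E$. Lemma \ref{const}
gives $\|E^0\|_k\le c\|E\|_{X^m}$. For small $r$ the operator $1-K$ is injective on
$L^p$. It remains to invert it on $W^k$, which is done by the following lemma.

\begin{lem}\label{cube}
If \eqref{L} holds, then $K$ is uniformly bounded on $W^k(\HH)$ and
$\|K^3\|_{W^k\to W^k}=o(1)$.
\end{lem}

\noindent{\bf Proof.} By Lemma \ref{const} and \eqref{gradK},
\begin{equation}\label{Kk}
\|KU\|_k\le c\big(\|aU\|_0+\|bU\|_m+\|a\nabla U\|_m\big)\quad,
\end{equation}
and \eqref{L} shows that $b:W^k\to W^m$ is uniformly bounded. This proves the first
claim. Next,
\begin{align}
[\nabla^mb]_k&\le c\ ,&\|bU\|_m&\le c\big\||\nabla^mb||U|\big\|_0+o(1)\|U\|_k\ ,
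\label{bU}\\
[\nabla^ma]_m&\le c\ ,&\|aV\|_m&\le c\big\||\nabla^ma||V|\big\|_0+o(1)\|V\|_m\ .
\label{aV}
\end{align}
This is trivial for $m=0$. For $m\ge1$ it follows from Lemma \ref{key} (iii) and
(ii), with $\sigma=1$ for $b$ and $\sigma=0$ for $a$, where $\alpha\le c\sup|a|=o(1)$
and we let $t\to0$ slowly.

Let $\|U\|_k\le1$ and $U_n:=K^nU$. By Lemma \ref{osc} (iv), $\N U\le P_kg$ on $B_2$
with $\|g\|_0\le c$. By Lemma \ref{osc} (i) and \eqref{small} we get
$|U_1|+|U_2|\le o(1)P_kg$ on $B_2$, which contains the supports of $a$ and $b$. Now
\eqref{bU} yields
$$\|bU_1\|_m+\|bU_2\|_m=o(1)\quad.$$
If $m=0$, then \eqref{Kk} gives $\|U_3\|_k=o(1)$. If $m\ge1$, then \eqref{gradK} and
Lemma \ref{osc} give on $B_2$
$$|\nabla U_2|\le c\,\N(\nabla U_2)\le c\,\N(bU_1)+o(1)\,\N(\nabla U_1)\le P_mg'
\quad,\qquad\|g'\|_0=o(1)\quad.$$
By \eqref{aV} we get $\|a\nabla U_2\|_m=o(1)$, and \eqref{Kk} again gives
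$\|U_3\|_k=o(1)$. This proves the lemma and the implication.
\end{proof}

Note that the choice of $r$ and all constants depend on $\tilde\eps$ only through its
admissibility constants, its modulus and the bound \eqref{bound}.

The converse rests on a frame of solutions. Its construction uses Dini continuity
only. Below, $I$ runs through the ordered multi-indices of length $q$.

\begin{lem}\label{frame}
For every $\eta>0$ there are a ball $V$ centred at $0$ and forms $E_I\in X^m$ such that
in $V\cap\om$
$$|E_I-dx^I|\le\eta\quad,\qquad dE_I=0\quad,\qquad\delta\eps E_I=0\quad.$$
The trace $\gamma_tE_I$ is that of a smooth form, and it vanishes on $V\cap\p\om$ if
$N\in I$.
\end{lem}

\begin{proof}
\emph{Step 1: global solutions.} Let $\Z$ be the space of closed $L^2(\om)$-forms with
vanishing tangential trace. Given bounded forms $\Lambda,\Theta$, the Lax--Milgram
lemma yields a unique $E\in\Lambda+\Z$ with $\eps E-\Theta\perp\Z$. It satisfies
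$\delta\eps E=\delta\Theta$ and
\begin{equation}\label{cea}
\|E-\hat E\|_{L^2}\le c\|\eps\hat E-\Theta\|_{L^2}
\quad\text{for all }\hat E\in\Lambda+\Z\quad.
\end{equation}
We claim that $E\in L^p$. In model coordinates around any point, $Z:=E-\Lambda$ solves
\begin{equation}\label{local}
dZ=0\quad,\qquad\delta\big((\eps_0-a)Z-h\big)=0\quad\text{in }B_1\cap\HH\quad,\qquad
\gamma_tZ=0\quad\text{on }B_1\cap\p\HH
\end{equation}
with bounded $h$. For $\zeta\in C_c^\infty(B_1)$ put
$Z^0:=\zeta Z-K(\zeta Z)-T(\zeta h)$. Then $\gamma_tZ^0=0$,
\begin{equation}\label{Z0}
dZ^0=d\zeta\wedge Z\quad,\qquad
\delta\eps_0Z^0=\sum_j\p_j\zeta\;\iota_j\big((\eps_0-a)Z-h\big)\quad,
\end{equation}
and for small $r$
\begin{equation}\label{neumann}
\zeta Z=\sum_{n\ge0}K^n\big(Z^0+T(\zeta h)\big)\quad.
\end{equation}
If $Z\in L^t$, then $Z^0\in W^{1,t}\subset L^{tN/(N-1)}$ by Lemma \ref{const}. By
\eqref{small} and \eqref{neumann}, $\zeta Z\in L^{tN/(N-1)}$. Finitely many such steps
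prove the claim. In particular $E\in X^m$ if also $\Lambda,\Theta\in W^k$.

\emph{Step 2: choice of the data.} Let $\xi:=dx^I$ and $\chi_r(x):=\chi(x/2r)$. At a
boundary point we take
$$\Lambda:=\chi_r\xi-d(\chi_rx_N\iota_N\xi)\quad,\qquad
\hat E:=\chi_r\xi-d(\chi_r\vp\,\iota_N\xi)\quad,\qquad\Theta:=\chi_r\eps_0\xi\quad.$$
Then $\hat E-\Lambda=d\big(\chi_r(x_N-\vp)\iota_N\xi\big)\in\Z$. On $B_{2r}$ we have
$\Lambda=\xi-e_N\iota_N\xi$, which vanishes if $N\in I$ and is always invariant under
$\Phi^*$. At an inner point we take $\Lambda=\hat E=\chi_r\xi$ and the same $\Theta$.
Let $E_I$ be the solution from Step 1. Since $\hat E-\chi_r\xi=o(1)$ uniformly,
\eqref{cea} gives $\|E_I-\chi_r\xi\|_{L^2}=o(r^{N/2})$.

The form $e_N\iota_N\xi$ is closed and has no tangential trace on $\p\HH$. Hence, in
model coordinates, $Z:=E_I-\xi$ solves \eqref{local} with $h=a\xi$, and
$\|Z\|_{L^2(B_1\cap\HH)}=o(1)$. Choose $\zeta=1$ on $B_{1/2}$. By \eqref{Z0} and Lemma
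\ref{const}, $\|Z^0\|_{W^{1,2}}=o(1)$, and every derivative of $Z^0$ is uniformly
$o(1)$ on $B_{1/3}\cap\HH$. So $\N Z^0=o(1)$ on $B_{1/4}$. Also
$\N(T(\zeta h))=\N(K(\zeta\xi))=o(1)$. Now \eqref{neumann} and \eqref{small} give
$|Z|\le c\,\N(\zeta Z)=o(1)$ on $B_{1/4}\cap\HH$. As $\nabla\Phi(0)=1$, the lemma follows
for small $r$.
\end{proof}

\begin{proof}[\bf Proof of (i)$\Rightarrow$(ii) in Theorems \ref{main} and \ref{field}]
By the closed graph theorem $\|E\|_k\le c\|E\|_{X^m}$, and in Theorem \ref{main} also
$\|\eps E\|_k\le c\|E\|_{X^m}$. It suffices to verify (ii) near $x_0=0$. Let $F$ be the
matrix whose columns are the forms $E_I$ of Lemma \ref{frame}, with $\eta$ small. Then
$F\in W^k$, and $F$ is uniformly invertible in $V\cap\om$.

\emph{Step 1: $F$ is a multiplier near $0$.} For Theorem \ref{field} we assume in this
step that $\eps\in\M^m$. Take concentric balls $V_2\Subset V_1\Subset V$ and
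$\zeta\in C_c^\infty(V)$ with $\zeta=1$ on $V_1$. Put $f:=\zeta(F,\eps F)$ in the case of
Theorem \ref{main} and $f:=\zeta F$ in the case of Theorem \ref{field}. Then
$f\in W^k\cap L^\infty$. Let $0\le g\in C_c^\infty(V_2)$ and $w:=P_kg$. Outside $V_1$ the
derivatives of $w$ up to order $k$ are bounded by $c\|g\|_0$. We have
\begin{align*}
d(w\zeta E_I)&=dw\wedge\zeta E_I+w\,d\zeta\wedge E_I\quad,\\
\delta(\eps w\zeta E_I)&=\sum_j\p_jw\;\iota_j\eps\zeta E_I
+\sum_jw\,\p_j\zeta\;\iota_j\eps E_I\quad,
\end{align*}
and $\gamma_t(w\zeta E_I)$ is the trace of $w$ times a fixed smooth form. With $R$ from
Lemma \ref{key} for $n=l=k$ we obtain in both cases
$$\|wf\|_k\le c\sum_I\|w\zeta E_I\|_{X^m}\le c\big(\|g\|_0+\|R(f,w)\|_0\big)\quad.$$
By Lemma \ref{key} (iii), $f\in\M^k$ near $0$.

\emph{Step 2: the medium.} By (M2), $F^{-1}\in\M^k$ near $0$. In Theorem \ref{main} this
gives $\eps=(\eps F)F^{-1}\in\M^k$ near $0$. In Theorem \ref{field} we write a form
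$U\in W^k$ supported near $0$ as $U=Fv$ with $\|v\|_k\le c\|U\|_k$. Then
\begin{equation}\label{doob}
\delta(\eps Fv)=\sum_{I,j}\p_jv_I\;\iota_j\eps E_I\quad,
\end{equation}
so that $\|\delta\eps U\|_m\le c\|U\|_k$.

\emph{Step 3: the boundary.} For $N\in I$ the Sobolev trace of $E_I$ satisfies
$(dx^N-d\vp)\wedge E_I=0$ on $V\cap\p\om$. For each $j<N$ choose $I$ with $N\in I$ and
$j\notin I$, which is possible because $1\le q\le N-1$. Take the coefficient of
$dx^j\wedge dx^I$ in this identity. We obtain $N-1$ linear equations for $\nabla\vp$
whose coefficients and right-hand sides are, up to sign, entries of $F$, and whose
matrix is $1+O(\eta)$. Hence $\nabla\vp$ is the trace of a smooth function of $F$, which
lies in $\M^k$ near $0$.

\emph{Step 4: the case $mp>N$ of Theorem \ref{field}.} It remains to derive
$\eps\in\M^m=W^m$ from (i). Now $F\in W^k=\M^k$ from the start, so Step 3 applies. By Lemma
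\ref{flat} we may assume that the boundary is flat near $0$. Since $F\in C^{1,\alpha}$ for
some $\alpha>0$, formula \eqref{doob} with $v=F^{-1}\xi$ and constant $\xi$ shows that
$\sum_j\iota_j\p_j\eps$ is Dini continuous near $0$. Hence $|b|_D=o(1)$. By \eqref{gradK}
the operator $K$ has norm $o(1)$ on $W^{1,2}$, and $\N_1U:=\N U+\N(\nabla U)$ satisfies
$\N_1(KU)\le o(1)\N_1U$.

Let $Y$ run through a basis of the forms with affine coefficients. Let $E_Y\in X^m$ be the
solution from Step 1 of Lemma \ref{frame} for the data which in model coordinates are
$\Lambda=\chi Y$ and $\Theta=\chi\eps_0Y$. Then $Z:=E_Y-Y$ solves \eqref{local} with
$h=aY$, and $\|Z\|_{L^2(B_1\cap\HH)}=o(1)$ by \eqref{cea}. The end of the proof of Lemma
\ref{frame}, with $\N_1$ in place of $\N$, gives $|Z|+|\nabla Z|=o(1)$ on
$B_{1/4}\cap\HH$. There
$$\sum_j\iota_j(\eps_0-a)\p_jE_Y-bE_Y=\delta\eps_0Y\quad.$$
We read this as a linear system for the coefficients $\iota_j(\eps_0-a)$ and $b$. Its
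right-hand side is constant. Its matrix consists of the jets $(E_Y,\nabla E_Y)$, so it is
uniformly invertible for small $r$, and by (i) it belongs to the algebra $W^m$. Therefore
$\iota_j\eps\in W^m$ and $\eps=q^{-1}\sum_je_j\iota_j\eps\in W^m$ near $0$.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{explicit}]
By Lemma \ref{flat} the condition on the boundary is $\nabla\Phi\in\M^k$. It implies
$\nabla\Phi\in W^k$ locally, and the trace theorem gives $\vp\in W^{k+1-1/p,p}$. This
proves necessity in (i). It also proves the negative part of (ii), since
$C^{k,1-1/p}\not\subset W^{k+1-1/p,p}_{\rm loc}$. Conversely, \eqref{Phider} and
Poincar\'e's inequality give
$$|\nabla^{k+1}\Phi(x)|\le cx_N^{-N}\int_{|y-x'|<x_N}
|\nabla^k\vp(y)-\nabla^k\vp(x')|\,dy\quad.$$
If $\vp\in W^{k+1-1/p,p}$, the right-hand side is in $L^p$, which suffices for $kp>N$. If
$\vp\in C^{k,\alpha}$, it is at most $cx_N^{\alpha-1}$. For $(1-\alpha)p<1$ the trace
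inequality on the planes $x_N=\mathrm{const}$ gives
$\|x_N^{\alpha-1}u\|_0\le c\|u\|_1$, and Lemma \ref{key} (ii) applies. Finally (iii)
follows from $W^k\subset L^{Np/(N-kp),p}$, H\"older's inequality in Lorentz spaces and Lemma
\ref{key} (ii).
\end{proof}

\subsection{Exterior domains}

\begin{proof}[\bf Proof of Theorem \ref{ext}]
The proof of (ii)$\Rightarrow$(i) above is local. It therefore gives the estimate on every
bounded part of $\om$. For large $|y|$ put $R:=\rho(y)^\vartheta/2$ and apply the same proof
to $E(y+R\,\cdot)$ on $B_1$. With $c$ independent of $y$ we get
$$\sum_{j\le k}R^j\|\nabla^jE\|_{L^p(B(y,R/2))}\le c\|E\|_{L^p(B(y,R))}
+c\sum_{j\le m}R^{j+1}\|\nabla^j(dE,\delta\eps E)\|_{L^p(B(y,R))}\quad.$$
On $B(y,R)$ the weight $\rho$ is comparable to $\rho(y)$. Cover a neighbourhood of infinity
by balls $B(y,R/2)$ whose doubles have bounded overlap, multiply by $\rho(y)^s$, and sum the
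$p$-th powers.
\end{proof}

\subsection{Counterexamples}

\begin{proof}[\bf Proof of Theorem \ref{sharp} (a)]
Fix small $\theta,\lambda>0$ and put
$$r_j:=\theta^j\quad,\qquad\omega_j:=\lambda\,\omega(r_j)\quad,\qquad
w_j:=1+\sum_{0\le i<j}\omega_i\quad.$$
Then $\theta\omega_j\le\omega_{j+1}\le\omega_j$ and $\sum_j\omega_j=\infty$. Let $n_j$ be the
largest power of $2$ not exceeding $(\omega_0/\omega_j)^{p-1}r_j^{kp-N}$. Since $kp\le N$, the
quotient $n_{j+1}/n_j$ is an integer, and it is at most $2\theta^{1-N}$.

Starting from $\overline{B_1}$ we construct generations of $n_j$ closed balls $Q$ with centres
$x_Q$ and radius $r_j$. Each $Q$ has $n_{j+1}/n_j$ disjoint children inside $B(x_Q,r_j/2)$, in
an arrangement which up to similarity depends only on their number. There is room for this if
$\theta$ is small. Let $C_j$ be the union of the $j$-th generation and
$\Sigma_j:=C_j\setminus C_{j+1}$. Then $|C_j|\le c2^{-Nj}$ and
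\begin{equation}\label{vol}
|\Sigma_j|\approx n_jr_j^N\approx\omega_j^{1-p}r_j^{kp}\quad,
\end{equation}
with constants independent of $j$.

Let $\xi:=dx^1\wedge\dots\wedge dx^q$, and let $\zeta\in C_c^\infty(B_1)$ be real and equal to
$1$ on $B_{1/2}$. The forms $\mathcal E:=d(\zeta x_1\iota_1\xi)$ and
$\mathcal D:=\delta(\zeta x_Ne_N\xi)$ are closed and co-closed, respectively, and equal $\xi$ on
$B_{1/2}$. On $\om:=B_2$ define
$$E:=\xi+\sum_j\omega_j\sum_{Q}\mathcal E\Big(\frac{x-x_Q}{r_j}\Big)\quad,\qquad
D:=\xi+\sum_j\omega_j\sum_{Q}\mathcal D\Big(\frac{x-x_Q}{r_j}\Big)\quad,$$
where $Q$ runs through the $j$-th generation. The series converge in $L^p$, so $dE=0$ and
$\delta D=0$. On $Q\cap\Sigma_j$ we have $E=w_j\xi+\omega_j\mathcal E((x-x_Q)/r_j)$, and likewise
for $D$. Put
$$\eps:=1+\frac{(D-E)\otimes E+E\otimes(D-E)}{|E|^2}
-\frac{\langle D-E,E\rangle}{|E|^4}\,E\otimes E\quad.$$
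Then $\eps E=D$, and $E=\xi$ near $\p\om$. Hence $E\in X^m$. But
$\int_{\Sigma_j}|\nabla^kE|^p\approx n_j\omega_j^pr_j^{N-kp}\approx\omega_j$, so $E\notin W^k$.

For small $\lambda$ we have $\eps=1+\sum_j\sum_Qa_j((x-x_Q)/r_j)$, with smooth $a_j$ supported in
$B_1\setminus B_{1/2}$ and $\|a_j\|_{C^k}\le c\,\omega_j/w_j$. The summands have disjoint supports.
Each has modulus $c\,\omega(r_j)\min\{1,t/r_j\}\le c\,\omega(t)$. Thus $\eps$ is admissible and has
modulus $c\,\omega$.

It remains to show $\eps\in\M^k$. For $u\in W^k$ let
$\alpha_j^l:=\big(|\Sigma_j|^{-1}\int_{\Sigma_j}|\nabla^lu|^p\big)^{1/p}$. By \eqref{vol} and Lemma
\ref{key} (ii) it suffices to prove
\begin{equation}\label{goal}
\sum_j\omega_j(\alpha_j^0/w_j)^p\le c\|u\|_k^p\quad.
\end{equation}
(For $u=1$ this also shows that the series for $\eps$ converges in $W^k$.) The sets
$Q\setminus C_{j+2}$ are connected Lipschitz domains with finitely many shapes. On each of them we
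compare $\nabla^lu$ with its mean over $Q\cap\Sigma_j$. Poincar\'e's inequality gives
$$\alpha_{j+1}^l\le\alpha_j^l+cr_j(\alpha_j^{l+1}+\alpha_{j+1}^{l+1})\quad,\qquad0\le l<k\quad.$$
Let $\beta_j^l:=\omega_j^{1/p-1}r_j^l\alpha_j^l$. By \eqref{vol},
$\|\beta^k\|_{\ell^p}\le c\|u\|_k$. For $1\le l<k$ we have
$$\beta_{j+1}^l\le\theta^{1/p}\beta_j^l+c(\beta_j^{l+1}+\beta_{j+1}^{l+1})\quad,$$
so $\|\beta^1\|_{\ell^p}\le c\|u\|_k$ by downward induction. For $l=0$ we get
$$\alpha_j^0\le\alpha_0^0+c\sum_{i<j}\omega_if_i\quad,\qquad
f_i:=\omega_i^{-1/p}(\beta_i^1+\beta_{i+1}^1)\quad,\qquad\sum_i\omega_if_i^p\le c\|u\|_k^p\quad.$$
Copson's form \cite{Co} of Hardy's inequality states that for positive $\mu_i$ and $f_i\ge0$
$$\sum_n\mu_n\Big(\sum_{i\le n}\mu_if_i\Big/\sum_{i\le n}\mu_i\Big)^p
\le\Big(\frac p{p-1}\Big)^p\sum_n\mu_nf_n^p\quad.$$
We apply it with $\mu_{-1}=1$, $f_{-1}=\alpha_0^0$ and $\mu_i=\omega_i$ for $i\ge0$. Since
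$\omega_j\le\mu_{j-1}$, this gives \eqref{goal}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{sharp} (b)]
Now let $n_j$ be the largest power of $2$ not exceeding $\omega(1)/\omega(2^{-j})$. Then
$n_{j+1}/n_j\in\{1,2\}$ and $\sum_j1/n_j=\infty$. Starting from $[0,1]$, bisect all intervals and
keep the left half or both halves, according to this quotient. Let $f$ be the distribution function
of the probability measure which gives mass $1/n_j$ to each interval of the $j$-th generation. Then
$f$ is nondecreasing and has modulus $c\,\omega$.

If $J$ is such an interval, $x\in J-2^{-j}$ and $t\ge2^{1-j}$, then $f(x+t)-f(x)\ge1/n_j$. Hence
$\|f(\cdot+t)-f\|_{L^2}^2\ge2^{-j}/n_j$, and
$\int_0^1t^{-2}\|f(\cdot+t)-f\|_{L^2}^2\,dt=\infty$. So $f\notin H^{1/2}(-2,2)$.

Complete the graph of a primitive of $f$ over $[-3,3]$ by a smooth arc to the boundary of a bounded
convex domain. Its normal is not in $H^{1/2}$, so it is not the trace of a multiplier of $H^1$. On the
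other hand, in a bounded convex domain $E,dE,\delta E\in L^2$ and $\gamma_tE=0$ imply $E\in H^1$, see
\cite{Mi}. Thus $X^0\subset W^1$.
\end{proof}

\appendix
\section{Appendix}

\subsection{Multipliers}\label{appmult}

Let $G$ be $\R^N$ or the region above a Lipschitz graph. We write $\mx$ for the Hardy--Littlewood
maximal operator; functions on $G$ are extended by zero. With the Poisson kernel $\pi_t$ put $P_0:=1$
and
$$P_lg:=(1+\sqrt{-\Delta})^{-l}g=\frac1{(l-1)!}\int_0^\infty t^{l-1}e^{-t}\,\pi_t*g\,dt\quad.$$
By Mikhlin's theorem $P_l:L^p(\R^N)\to W^l(\R^N)$ is an isomorphism, and $P_iP_l=P_{i+l}$. The kernel of
$P_l$ is positive, and smooth with decaying derivatives away from $0$. By Stein's extension theorem
\cite{St}, every $u\in W^l(G)$ satisfies $|u|\le P_lg$ with some $g\ge0$, $\|g\|_0\le c\|u\|_l$. Hence
$$[h]_l:=\sup\big\{\|hP_lg\|_{L^p(G)}:g\ge0,\ \|g\|_{L^p(\R^N)}\le1\big\}$$
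is comparable to the best constant in $\|hu\|_0\le c\|u\|_l$.

Let $g\ge0$, $l\ge1$ and $w:=P_lg$. Then $w\le\mx g$, and with some $c_0\ge1$
\begin{equation}\label{harnack}
w(x)+\frac1{|B_r|}\int_{B(x,r)}w\le c_0\Big(\inf_{B(x,r)}w+r^l\,\mx g(x)\Big)\quad.
\end{equation}
Indeed, split the integral defining $w$ at $t=r$. The part $t>r$ varies by a bounded factor on $B(x,r)$.
The part $t<r$ and its mean over $B(x,r)$ are convolutions of $g$ with radially decreasing kernels of
mass at most $r^l$.

The next lemma is a pointwise version of interpolation inequalities for multipliers from \cite{MS}. The
choice of the radius in its proof is Hedberg's device \cite{He}.

\begin{lem}\label{key}
Let $n\ge1$, $\sigma\in\{0,1\}$, $l:=n+\sigma$ and $f\in W^n_{\rm loc}(\overline G)$. Assume
$|f|\le\alpha$ if $\sigma=0$, and $f=\sum_j\p_jf_j$ with $|f_j|\le\alpha$ if $\sigma=1$. Put
$$R(f,u):=\sum_{i<n,\ i+j\le n}|\nabla^if||\nabla^ju|\quad.$$
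\begin{itemize}
\item[\bf(i)] If $u\in W^l$, $g\ge0$, $|u|\le w:=P_lg$ and $0<t\le1$, then
$$\|R(f,u)\|_0\le ct^{-l}\alpha\big(\|g\|_0+\|u\|_l\big)+ct\|w\nabla^nf\|_0\quad.$$
\item[\bf(ii)] If $[\nabla^nf]_l<\infty$, then $f:W^l\to W^n$ is bounded, and for $0<t\le1$
$$\|fu\|_n\le c\|u\nabla^nf\|_0+c\big(t^{-l}\alpha+t[\nabla^nf]_l\big)\|u\|_l\quad.$$
\item[\bf(iii)] Let $\nabla^nf\in L^p$, and let $V$ be $\R^N$ or a ball. Assume that
$$\|fw\|_n\le L\big(\|g\|_0+\|R(f,w)\|_0\big)\quad\text{for all }w=P_lg\ ,\ 0\le g\in C_c^\infty(V)
\quad.$$
If $V=\R^N$, then $[\nabla^nf]_l\le c(L,\alpha)$. If $V$ is a ball, then $\zeta f:W^l\to W^n$ is bounded
for all $\zeta\in C_c^\infty(V)$.
\end{itemize}
\end{lem}

\begin{proof}
Sobolev's integral representation on a cone in $G$ with vertex $x$ gives, for $i<n$ and almost all $x$,
$$|\nabla^if(x)|\le cr^{-i-N}\int_{B(x,r)}|f|+cr^{n-i}\mx(1_{B(x,r)}\nabla^nf)(x)\quad.$$
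The first term comes from integrating $f$ against a test function on the scale $r$. So it may be replaced
by $cr^{-i-\sigma}\alpha$, after one integration by parts if $\sigma=1$.

Let $g\ne0$ and $H:=\mx g+\mx(\nabla^lu)$, and define $\ell=\ell(x)\le1$ by $2c_0\ell^lH(x)=w(x)$. By
\eqref{harnack}, $w\ge w(x)/2c_0$ on $B(x,\ell)$, and the mean of $w$ over this ball is at most $c_0w(x)$.
We apply the representation to $u$ with order $l$ and radius $\ell$, and to $f$ with radius $t\ell$. At $x$
this gives
$$|\nabla^ju|\le c\ell^{-j}w\quad(j\le l)\quad,\qquad
|\nabla^if|\le c(t\ell)^{-i-\sigma}\alpha+c(t\ell)^{n-i}\,\mx(w\nabla^nf)/w\quad.$$
Multiplying, we get $R(f,u)\le ct^{-l}\alpha H+ct\,\mx(w\nabla^nf)$. The maximal theorem proves (i), and
Leibniz' rule gives (ii).

In (iii) the function $w$ is bounded, so $\|w\nabla^nf\|_0$ is finite. By Leibniz' rule, the assumption and
(i) with $u=w$,
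$$\|w\nabla^nf\|_0\le c(1+L)\big((1+t^{-l}\alpha)\|g\|_0+t\|w\nabla^nf\|_0\big)\quad.$$
For small $t$ we get $\|w\nabla^nf\|_0\le c(L,\alpha)\|g\|_0$. By Fatou's lemma this extends to all
$0\le g\in L^p(V)$. If $V$ is a ball and $|u|\le P_lg$, then $|\zeta u|\le P_lg'$ with
$g':=c(g+\|g\|_0)1_V$. Now (i), applied to $\zeta u$, gives the last claim.
\end{proof}

\subsection{Flattening the boundary}

Let $\vp\in C_c^1(\R^{N-1})$ have a small Lipschitz constant and a Dini continuous gradient, and let
$G:=\{x_N>\vp(x')\}$. With a mollifier $\psi$ supported in the unit ball, the map of Ne\v cas and
Maz'ya--Shaposhnikova \cite{MS} is
\begin{equation}\label{Phi}
\Phi(x):=\Big(x',\,x_N+\int\psi(y)\vp(x'-x_Ny)\,dy\Big)\quad.
\end{equation}
It is a $C^1$-diffeomorphism of $\R^N$ with Dini continuous gradient, and it maps $\HH=\{x_N>0\}$ onto $G$.
The entries of $\nabla\Phi-1$ have the form $\int\Psi(y)\cdot\nabla\vp(x'-x_Ny)\,dy$ with smooth $\Psi$. Such
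an integral turns polynomials of degree less than $n$ into polynomials of degree less than $n$. Hence for
$n\ge1$
\begin{equation}\label{Phider}
|\nabla^{n+1}\Phi(x)|\le cx_N^{1-N-n}\inf_{\deg\Pi<n}\int_{|y-x'|<x_N}|\nabla\vp-\Pi|\,dy\quad.
\end{equation}

\begin{lem}\label{flat}
$\nabla\vp$ is the trace on $\p G$ of some $\gamma\in\M^k(G)$ if and only if $\nabla\Phi\in\M^k(\HH)$.
\end{lem}

This applies to the cut-off function $\chi\vp$ used in Section \ref{compact}, because $\nabla(\chi\vp)$ is the
trace of $\chi\gamma+x_N\nabla\chi$.

\begin{proof}
If $\nabla\Phi\in\M^k$, take $\gamma:=(\nabla'\Phi_N)\circ\Phi^{-1}$ and use (M3). Conversely, we may assume
that $\gamma$ has bounded support. Suppose that $\nabla\Phi\in\M^{n-1}$ for some $1\le n\le k$, which is true
for $n=1$. Then $\tilde\gamma:=\gamma\circ\Phi\in\M^n$ by (M3), and $h:=|\nabla^n\tilde\gamma|$ satisfies
$[h]_n<\infty$ by Lemma \ref{key} (iii).

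For $x_N\ge1/2$ the function $\nabla^{n+1}\Phi$ is bounded. Let $r:=2x_N\le1$. By \eqref{Phider} and the trace
and Poincar\'e inequalities in $L^1$ on a half ball,
$$|\nabla^{n+1}\Phi(x)|\le cr^{-N}\int_{B(x,r)}h\le cr^{-n}[h]_n\quad.$$
The last inequality follows by testing $h$ with a cut-off function on the scale $r$. For $w=P_ng$ these two
bounds and \eqref{harnack} give
$$w|\nabla^{n+1}\Phi|\le c\,\mx(hw)+c[h]_n\,\mx g\quad.$$
Thus $[\nabla^{n+1}\Phi]_n<\infty$, and $\nabla\Phi\in\M^n$ by Lemma \ref{key} (ii).
\end{proof}

\subsection{Constant media}

Let $\HH$ be $\{x_N>0\}$ or $\R^N$; in the second case all boundary conditions are void. Let $\eps_0$ be
constant and admissible. Constants depend on $\eps_0$ only through its admissibility constants.

\begin{lem}\label{const}
There is an operator $T$, bounded on $L^t(\HH)$ for all $1<t<\infty$, with the following properties.
\begin{itemize}
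\item[\bf(i)] $dTh=0$, $\gamma_tTh=0$ and $\delta\eps_0Th=\delta h$.
\item[\bf(ii)] If $E,dE,\delta\eps_0E\in L^t$ and $\gamma_tE=0$, then $\nabla E=S(dE,\delta\eps_0E)$. Here $S$ is a
finite sum of operators $A$ and $ATA'$ with constant matrices $A,A'$. Moreover, for all $n\ge0$,
$$\|\nabla E\|_{W^{n,t}}\le c\|(dE,\delta\eps_0E)\|_{W^{n,t}}\quad.$$
\item[\bf(iii)] If $x\in\HH$, and $dE=0$, $\delta\eps_0E=0$, $\gamma_tE=0$ within $B(x,r)$, then
$|\nabla^jE(x)|\le cr^{-j-N/2}\|E\|_{L^2(B(x,r)\cap\HH)}$ for all $j$.
\item[\bf(iv)] Off the support of $h$ we have $|\nabla Th(x)|\le c\int|x-y|^{-N-1}|h(y)|\,dy$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\Z^t$ be the space of closed $L^t$-forms with $\gamma_t=0$, and $\Y^t$ the space of co-closed $L^t$-forms. A form
belongs to $\Z^t$ or $\Y^t$ exactly if its odd extension, with respect to the pull-back by $x_N\mapsto-x_N$, is closed or
co-closed in $\R^N$, respectively. The Riesz transforms therefore give $L^t=\Z^t\oplus\Y^t$. The projections do not depend
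on $t$ and are orthogonal for $t=2$. By Lax--Milgram, for $h\in L^2$ there is a unique $Th\in\Z^2$ with
$\eps_0Th-h\in\Y^2$. The adjoint $T^*$ is the operator belonging to $\eps_0^*$. For $t=2$ we have (i) and
\begin{equation}\label{proj}
T\eps_0=1\text{ on }\Z^t\quad,\qquad T=0\text{ on }\Y^t\quad.
\end{equation}

We derive (ii) from \eqref{proj}. Let $\p_l$ be a tangential derivative. After tangential mollification we may assume
$\p_lE\in L^t$. By Cartan's formula and its dual,
$$\p_lE-\iota_ldE=d\iota_lE\in\Z^t\quad,\qquad
\eps_0\p_lE-e_l\delta\eps_0E=\delta e_l\eps_0E\in\Y^t\quad.$$
The first identity also holds for the extensions by zero, which accounts for the boundary condition. Hence
$$\p_lE=\iota_ldE+T(e_l\delta\eps_0E-\eps_0\iota_ldE)\quad,$$
and the mollification can be removed. The map $\xi\mapsto(e_N\xi,\iota_N\eps_0\xi)$ is injective, because $e_N\xi=0$
implies $\langle\eps_0\xi,\xi\rangle=\langle\iota_N\eps_0\xi,\iota_N\xi\rangle$. So $\p_NE$ is a constant linear combination
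of $dE$, $\delta\eps_0E$ and the tangential derivatives. This defines $S$. The estimate for $n\ge1$ follows by induction,
applied to the tangential derivatives of $E$.

Thus (ii) holds for $t=2$. Cut-off functions, Sobolev's embedding and scaling give (iii). Let $x\ne y$ and $r:=|x-y|/3$. By
(iii) the functional $h\mapsto\nabla^iTh(x)$ on $L^2(B(y,r)\cap\HH)$ has norm at most $cr^{-i-N/2}$. Its representing form is
a weak limit of images under $T^*$ of forms supported near $x$. So it solves the homogeneous problem for $\eps_0^*$ within
$B(y,r)$, and (iii) applies again. Hence $T$ has a kernel with
$|\nabla_x^i\nabla_y^j\mathcal K(x,y)|\le c|x-y|^{-N-i-j}$. This proves (iv), and by the Calder\'on--Zygmund theorem $T$ is
bounded on $L^t$. By density (i) and \eqref{proj} hold for all $t$, and then so does (ii).
\end{proof}

\subsection{Pointwise oscillation estimates}

Fix $1<p_0<\min\{p,2\}$. For $x\in\HH$ let $f_j(x)$ be the mean of $f$ over $D_j:=B(x,2^j)\cap\HH$, and put
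$$O_jf(x):=\Big(\frac1{|D_j|}\int_{D_j}|f-f_j(x)|^{p_0}\Big)^{1/p_0}\quad,\qquad
\N f(x):=\sum_{j\in\mathbb Z}O_jf(x)\quad.$$
The functional $f\mapsto\N f(x)$ is subadditive, also along series converging in $L^{p_0}_{\rm loc}$. The proof of (iii)
below follows Peetre's argument \cite{Pe} for Campanato spaces. The resulting pointwise bounds play the role of the Green
function estimates of Gr\"uter and Widman \cite{GW} for Dini coefficients.

\begin{lem}\label{osc}
Let $f\in L^t(\HH)$ with $p_0\le t<\infty$.
\begin{itemize}
\item[\bf(i)] $\sup_j|f_j|\le c\,\N f$, and hence $|f|\le c\,\N f$ almost everywhere.
\item[\bf(ii)] $\N(af)\le c(\sup|a|+\sup\N a)\,\N f$.
\item[\bf(iii)] $\N(Tf)\le c\,\N f$, and likewise for $S$.
\item[\bf(iv)] If $f\in W^n$ with $n\ge1$, then $\N f\le P_ng$ on $B_2\cap\HH$ for some $g\ge0$ with $\|g\|_0\le c\|f\|_n$.
\end{itemize}
\end{lem}

\begin{proof}
We have $|f_j-f_{j+1}|\le cO_{j+1}f$ and $f_j\to0$ as $j\to\infty$. This gives (i). The identity
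$af-a_jf_j=a(f-f_j)+(a-a_j)f_j$ together with (i) gives (ii).

For (iii) fix $x$ and $j$. Let $\chi_i(y):=\chi(2^{-i-1}(y-x))$, $\psi_j:=\chi_j$, and $\psi_i:=\chi_i-\chi_{i-1}$ for $i>j$.
With the constants $f_i=f_i(x)$, summation by parts gives in $L^t$
$$f=\sum_{i\ge j}\psi_i(f-f_{i+2})+\sum_{i\ge j}\chi_i(f_{i+2}-f_{i+3})\quad.$$
To $\psi_j(f-f_{j+2})$ we apply the $L^{p_0}$-boundedness of $T$. To the other terms of the first sum we apply Lemma
\ref{const} (iv). For constant $\xi$ we have $|\nabla T(\chi_i\xi)|\le c2^{-i}|\xi|$, by dilation invariance, Lemma
\ref{const} (ii) and Sobolev's embedding. Altogether
$$O_j(Tf)(x)\le c\sum_{i\ge j}2^{j-i}O_if(x)\quad,$$
and summation over $j$ proves (iii).

For (iv) choose $g_0\ge0$ with $|\nabla f|\le P_{n-1}g_0$ and $\|g_0\|_0\le c\|f\|_n$. Put $g_1:=(\mx g_0^{p_0})^{1/p_0}$, so that
$\|g_1\|_0\le c\|f\|_n$. By Minkowski's inequality $(\mx|\nabla f|^{p_0})^{1/p_0}\le P_{n-1}g_1$. Poincar\'e's inequality now
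yields
$$\sum_{j\le0}O_jf(x)\le c\sum_{j\le0}2^j\inf_{B(x,2^j)}P_{n-1}g_1\le cP_1P_{n-1}g_1(x)=cP_ng_1(x)\quad.$$
Finally $\sum_{j>0}O_jf\le c\|f\|_0\le c\|f\|_0P_n1_{B_2}$ on $B_2$.
\end{proof}

\section{The results in terms of vector analysis}

For $N=3$ and $q=1$ the operators $d$ and $\delta$ become $\curl$ and $\dv$, and $\gamma_tE$ corresponds to $\nu\times E$. Put
$(\dv\eps)_j:=\sum_i\p_i\eps_{ij}$. For $p=2$, Theorems \ref{main} and \ref{field} and Corollary \ref{explicit} take the
following form.

\begin{theo}
Let $\om\subset\R^3$ be a bounded domain with a Dini boundary, and let $\eps$ be a Dini-admissible matrix. Consider all
$E\in L^2$ with $\curl E\in H^m$, $\dv\eps E\in H^m$ and $\nu\times E\in\nu\times H^{m+1}(\om)$.
\begin{itemize}
\item[\bf(i)] Let $m=0$. All these $E$ lie in $H^1$ if and only if $\nu$ is the trace of a multiplier of $H^1(\om)$ and
$\|u\dv\eps\|_{L^2}\le c\|u\|_{H^1}$ for all $u$.
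\item[\bf(ii)] Let $m\ge1$. All these $E$ satisfy $E,\eps E\in H^{m+1}$ if and only if $\p\om$ is of class $H^{m+3/2}$ and
$\eps\in H^{m+1}$.
\item[\bf(iii)] Let $m\ge2$. All these $E$ lie in $H^{m+1}$ if and only if $\p\om$ is of class $H^{m+3/2}$ and
$\eps,\dv\eps\in H^m$.
\end{itemize}
\end{theo}

\begin{rem}
On the unit ball, (i) applies to the H\"older continuous medium $\eps=2+|x|\sin(\lambda/|x|)$ for every $\lambda>0$, by Hardy's
inequality. This medium is not in $W^{1,3}$, and in every neighbourhood of the origin the form bound of $|\nabla\eps|^2$ is at
least $c\lambda^2$.
\end{rem}

\end{document}
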